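\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\title{Optimal low-degree testing over the reals\\ by antithetic randomization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A low-degree tester evaluates a function on $\R^n$ at a few points and decides whether it is a polynomial of degree at most $d$, or differs from every such polynomial on a set of mass more than $\ep$ under an unknown distribution. The best tester we know of makes $O(d^5+d^2/\ep)$ queries, and its version for inexact evaluations amplifies the evaluation error by $2^{(2n)^{O(d)}}$. How many queries are needed, and must the error grow with the dimension? Using query points that are exactly normal and jointly antithetic, we prove that: (i) a function that passes an $O(d)$-point antithetic check with large constant probability is close to a polynomial, with bounds free of $n$; (ii) there is a tester with $O(d/\ep)$ queries whose error amplification is $(2d)^{O(d)}$, whatever the dimension and the distribution; and (iii) every exact tester needs $\Omega(d/\ep)$ queries when $n\ge1/\ep$. The dimension-free query complexity of the exact problem is therefore $\Theta(d/\ep)$.
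\end{abstract}

\textbf{Keywords:} antithetic sampling, distribution-free testing, polynomial approximation, self-correction

\section{Introduction}
\label{sec:intro}

Low-degree testing is a basic problem of property testing and program checking \citep{blr,rs}. Over a finite field, a tester restricts the function to a random line and checks that the restriction has low degree. The analysis rests on the fact that every point of a random line is uniformly distributed. Over the reals there is no uniform distribution, and function values are usually known only up to an error. \citet{gemmell} and \citet{ekr} studied such approximate computations on finite grids.

\citet{fy} gave a tester for linearity on all of $\R^n$, with distance measured under an unknown distribution. \citet{abfky} extended it to degree $d$, using $O(d^5+d^2\ep^{-1}\log(1/\ep))$ queries, and \citet{akm} removed the logarithm, which is optimal for constant $d$. For evaluations with error $\alpha$ and a distribution concentrated in a ball of radius $R$, the tester of \citet{abfky} certifies closeness to a polynomial up to an error $2^{(2n)^{O(d)}}R^d\alpha$. To our knowledge, these are the best available bounds. They leave open the dependence of the query complexity on $d$, and whether an approximate test can be insensitive to the dimension.

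Our approach comes from a different problem. In their study of cross-validation, \citet{clp}, building on \citet{lps}, separate the roles of the marginal and joint laws of $K$ normal perturbations. They keep the marginals fixed and choose the joint law so that the linear term cancels in the average. They also show how to build such antithetic schemes, by applying co-isometries that sum to zero to one normal vector. We use this construction to choose query points. Exact normal marginals take the place of uniformity, and the cancellation is extended from linear functions to polynomials of degree $d$.

The paper makes three contributions.
\begin{enumerate}[leftmargin=*]
\item Theorem~\ref{thm:stability} in Section~\ref{sec:stability} shows that a function passing the antithetic check with probability $1-\delta$ is the sum of a polynomial, a term that is small in $L_2$, and a term supported on a set of measure $4\delta$. No bound depends on $n$, and the admissible range of $\delta$ does not depend on $d$ either.
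\item Theorem~\ref{thm:tester} in Section~\ref{sec:tester} gives a distribution-free tester with $O(d/\ep)$ queries. It replaces the amplification $2^{(2n)^{O(d)}}R^d$ by $(2d)^{O(d)}$ and needs no concentration assumption.
\item Theorem~\ref{thm:lower} in Section~\ref{sec:lower} gives a matching lower bound for exact testing, valid for adaptive testers with two-sided error.
\end{enumerate}

\section{Low-degree testing and randomization schemes}

\subsection{Problem setup}

Fix $n,d\ge1$. Let $\calP_d$ denote the real polynomials of total degree at most $d$, and let $\gamma$ be the standard normal law; the number of variables will be clear from the context. A tester can evaluate a function $f:\R^n\to\R$ at points of its choice, and can draw unlabeled samples from an unknown distribution $\calD$ on $\R^n$. Each evaluation counts as one query. Functions and algorithms are Borel measurable, so that acceptance probabilities are defined. No boundedness or continuity is assumed.

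Let $0\le\alpha\le\beta$ and $\ep\in(0,1)$. An \emph{$(\alpha,\beta,\ep)$-tester} accepts with probability at least $2/3$ whenever
\begin{equation}
\label{eq:yes}
\sup_{x\in\R^n}|f(x)-P(x)|\le\alpha\quad\text{for some }P\in\calP_d,
\end{equation}
and rejects with probability at least $2/3$ whenever
\begin{equation}
\label{eq:no}
\calD\{x:|f(x)-P(x)|>\beta\}>\ep\quad\text{for every }P\in\calP_d.
\end{equation}
It is \emph{one-sided} if it accepts with probability one under \eqref{eq:yes}, and \emph{exact} if $\alpha=\beta=0$. For $\alpha>0$, we call $\beta/\alpha$ its \emph{amplification}.

\subsection{A cyclic antithetic scheme}

Set $K=120d$ and $\theta_k=2\pi k/K$ for $k\in\mathbb Z_K$. The \emph{tuple} generated by $x,y\in\R^n$ is
\[
\omega^k(x,y)=x\cos\theta_k+y\sin\theta_k,\qquad k\in\mathbb Z_K .
\]
Throughout, $X$ and $Y$ are independent with law $\gamma$, and $\omega^k=\omega^k(X,Y)$. The matrices $M^k=(\cos\theta_k\,I_n,\ \sin\theta_k\,I_n)$ satisfy $M^k(M^k)^\top=I_n$ and $\sum_kM^k=0$. Up to a random relabeling, the scheme is thus an instance of the construction of \citet{clp}, close to their example of cyclic rotations. Rotation of two independent normal vectors is also a classical device in Gaussian analysis \citep{pisier}, and \citet{kane} applied it to polynomials.

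Let $\calT$ be the space of real trigonometric polynomials of degree at most $d$. Define the \emph{residual}
\[
\Delta_f(x,y)=\min_{q\in\calT}\ \max_{k\in\mathbb Z_K}\big|f(\omega^k(x,y))-q(\theta_k)\big|,
\qquad \Delta_f=\Delta_f(X,Y).
\]
It is computed from $K$ queries by a linear program.

\begin{proposition}[Normal marginals and cancellation]
\label{prop:scheme}
The vectors $\omega^k$ are jointly normal, each has law $\gamma$, and $\operatorname{Cov}(\omega^k,\omega^l)=\cos(\theta_k-\theta_l)I_n$. If $P\in\calP_d$ and $\gamma\{|f-P|>\alpha\}\le\eta$, then $\PP(\Delta_f>\alpha)\le K\eta$.
\end{proposition}

The first claim is a direct computation. For the second, the map $\theta\mapsto P(x\cos\theta+y\sin\theta)$ belongs to $\calT$, and a union bound over the $K$ marginals applies. In particular, $\sum_ke^{-\mathrm ij\theta_k}P(\omega^k)=0$ for $d<j<K-d$. This is the degree-$d$ counterpart of the identity $\sum_k\omega^k=0$.

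A straight line does not have the same effect. The law of $X+tY$ is far from $\gamma$ in total variation once $t\gg n^{-1/4}$. On a segment short enough to avoid this, $x_1^{d+1}$ is within $O(n^{-(d+1)/4})$ of a polynomial of degree $d$, for fixed $d$. The antithetic scheme takes steps of constant relative size without changing the marginal law.

\section{Dimension-free stability}
\label{sec:stability}

Proposition~\ref{prop:scheme} says that functions close to polynomials usually have small residuals. Its proof uses only the marginal laws and the cancellation. The converse is our main structural result, and it depends on the joint law.

\begin{theorem}[Stability of the antithetic check]
\label{thm:stability}
There are absolute constants $\delta_0\in(0,10^{-5})$ and $C_0$ with the following property. Let $f:\R^n\to\R$, $\alpha\ge0$ and $0<\delta\le\delta_0$ satisfy $\PP(\Delta_f>\alpha)\le\delta$. Then $f=P+h+s$, where
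\[
P\in\calP_d,\qquad \|h\|_{L_2(\gamma)}\le B_d\,\alpha,\qquad \gamma\{s\ne0\}\le4\delta,\qquad B_d=(2d)^{C_0d}.
\]
\end{theorem}

Appendix~\ref{prf:stability} contains the proof. If the residual were small in $L_2$, a Hermite expansion would suffice, as in the real linearity test of \citet{km}. The difficulty is that the hypothesis puts no limit on the size of the residual on the exceptional event.

We repair $f$ on that event by repeated self-correction. One round uses a two-dimensional grid of query points, as in \citet{rs}. Iterating the correction is an idea of \citet{fs}, and small-set expansion was used for finite-field tests by \citet{kaufman}. In our setting a round multiplies the error by $2^{O(d)}$ and replaces $\delta$ by $\delta^{1+c}$. The failure probability therefore falls doubly exponentially, while the error grows only exponentially, and the limit has a square-integrable residual.

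\begin{corollary}[Tolerant testing under the normal law]
\label{cor:tolerant}
There are an absolute constant $c_1>0$ and an algorithm with $O(d/\ep)$ queries, each with law $\gamma$, that with probability at least $2/3$
\begin{enumerate}[label=(\roman*)]
\item accepts if $\gamma\{|f-P|>\alpha\}\le c_1\ep/d$ for some $P\in\calP_d$;
\item rejects if $\gamma\{|f-P|>B_d\alpha\sqrt{2/\ep}\}>\ep$ for every $P\in\calP_d$.
\end{enumerate}
\end{corollary}

To see this, put $\delta=\min(\delta_0,\ep/8)$, draw $\lceil2/\delta\rceil$ independent tuples, and reject if some residual exceeds $\alpha$. Proposition~\ref{prop:scheme} gives (i) once $c_1\ep/d\le\delta/(9K)$. In case (ii), Theorem~\ref{thm:stability} and Chebyshev's inequality force $\PP(\Delta_f>\alpha)>\delta$, so the acceptance probability is at most $e^{-2}$.

\section{A distribution-free tester}
\label{sec:tester}

Following \citet{hk}, we first certify that $f$ is close to a polynomial under a reference law, and then compare $f$ with that polynomial at samples from $\calD$. Direct extrapolation from $\gamma$ would bring the dimension back: the polynomial $(\|x\|_2^2-n)/\sqrt n$ is of order one under $\gamma$, but equals $-\sqrt n$ at the origin. We avoid this by homogenizing $f$. The value of a homogeneous polynomial at $v$ is the leading coefficient of its restriction to any line in direction $v$, and a shift of bounded length changes $\gamma$ by an amount independent of $n$.

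With $m=\lceil8/\ep\rceil$, the tester proceeds as follows.
\begin{enumerate}[leftmargin=*,label=\emph{Step \arabic*.}]
\item Draw $m$ samples from $\calD$, and let $R$ be one plus their largest Euclidean norm. For $z=(z_0,z')\in\R\times\R^n$, define
\[
F(z)=z_0^d\,f(Rz'/z_0)\quad\text{if }z_0\ne0,\qquad F(z)=0\quad\text{if }z_0=0 .
\]
An evaluation of $F$ costs at most one query.
\item Draw $\lceil6/\delta_0\rceil$ independent antithetic tuples in $\R^{n+1}$. Reject if, for one of them, $\Delta_F>\alpha\max_k|\omega^k_0|^d$.
\item Draw $m$ new samples from $\calD$. For each sample $p$ with $\|p\|_2\le R$, set $v=(1,p/R)$ and draw a new $Z\sim\gamma$ in $\R^{n+1}$. Let $t_k=k/(2d+2)$ for $1\le k\le2d+2$. Reject unless some polynomial $q(t)=q_dt^d+\dots+q_0$ satisfies
\begin{equation}
\label{eq:check}
|q_d-f(p)|\le\alpha,\qquad |F(Z+t_kv)-q(t_k)|\le\alpha|Z_0+t_k|^d\quad\text{for all }k .
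\end{equation}
\end{enumerate}
The tester accepts if no step rejects. Its query points do not depend on the values of $f$.

\begin{theorem}[Distribution-free approximate testing]
\label{thm:tester}
There is an absolute constant $C$ such that, for all $n,d\ge1$, $\alpha\ge0$ and $\ep\in(0,1)$, the procedure above is a one-sided $(\alpha,(2d)^{Cd}\alpha,\ep)$-tester. It uses $2\lceil8/\ep\rceil$ samples and at most
\[
Cd+(2d+3)\lceil8/\ep\rceil=O(d/\ep)
\]
queries.
\end{theorem}

The proof is in Appendix~\ref{prf:tester}. Taking $\alpha=0$ gives an exact tester. For constant $\ep$, the number of queries falls from $O(d^5)$ to $O(d)$.

\section{Optimality of the query complexity}
\label{sec:lower}

The tester spends about $2d$ queries on each sample. One might hope to share these queries among samples and reach $O(d+1/\ep)$. In high dimension this cannot be done.

\begin{theorem}[Lower bound]
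\label{thm:lower}
Let $\ep\le1/4$. Every exact tester, possibly adaptive and with two-sided error, makes at least
\[
\frac d6\,\min\big\{n,\lfloor1/(4\ep)\rfloor\big\}
\]
queries in the worst case. This holds even if $\calD$ is known to the tester and $f$ is bounded on bounded sets.
\end{theorem}

Appendix~\ref{prf:lower} gives the proof. Its geometric part shows that $q$ evaluations can verify the values of a polynomial at no more than $2q/d$ affinely independent points. This is related to Kruskal-type bounds on dependencies among tensor powers \citep{lp}; we give a direct argument.

Theorems~\ref{thm:tester} and~\ref{thm:lower} together show that exact testing has query complexity $\Theta(d/\ep)$ for $\ep\le1/4$ and $n\ge1/\ep$. We do not determine the complexity for smaller $n$, the lower bound is proved only for $\alpha=0$, and we do not claim that the amplification $(2d)^{O(d)}$ is optimal in $d$. The absolute constants have not been optimized, and $1/\delta_0$ is very large.

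\appendix
\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:stability}}
\label{prf:stability}

We use two standard facts about normal vectors \citep[Chapter~11]{odonnell}. Let $U,V$ be jointly normal, each with law $\gamma$, and let $\operatorname{Cov}(U,V)=\rho I$. First, if $f=\sum_{m\ge0}f^{(m)}$ is the decomposition of $f\in L_2(\gamma)$ by Hermite degree, then
\begin{equation}
\label{eq:mehler}
\E[f(U)f(V)]=\sum_{m\ge0}\rho^m\|f^{(m)}\|_{L_2}^2 .
\end{equation}
Second, hypercontractivity \citep{nelson} gives $\E[u(U)u(V)]\le\|u\|_{L_{1+|\rho|}}^2$. Define
\[
\rho_0=\cos(\pi/60),\qquad 1+2c=\frac2{1+\rho_0},\qquad \delta_0=1000^{-1/c}.
\]
Then $0<c<1/2$, and
\begin{equation}
\label{eq:sse}
\E[u(U)u(V)]\le(\E u(U))^{1+2c}\qquad\text{if }0\le u\le1\text{ and }|\rho|\le\rho_0 .
\end{equation}

Call $k\in\mathbb Z_K$ \emph{far} if its cyclic distance from both $0$ and $K/2$ is at least $d$. Far indices satisfy $|\cos\theta_k|\le\rho_0$, and fewer than $4d=K/30$ indices are not far. Finally, put $\Lambda=10^{5d}$. By Lemma~\ref{lem:interp} below, an element of $\calT$ that is bounded by $a$ at $2d+1$ of the angles $\theta_k$ is bounded by $\Lambda a$ everywhere. We refer to this as \emph{interpolation}.

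\begin{lemma}[One round of self-correction]
\label{lem:round}
If $\PP(\Delta_f>\alpha)\le\delta\le\delta_0$, then there is a Borel function $\tilde f$ with
\[
\gamma\{\tilde f\ne f\}\le2\delta,\qquad \PP(\Delta_{\tilde f}>\Lambda^4\alpha)\le\delta^{1+c}.
\]
\end{lemma}

\begin{proof}
Say that the tuple generated by $(x,y)$ \emph{passes} if $\Delta_f(x,y)\le\alpha$, and \emph{fails} otherwise. Let $b(x)=\PP(\Delta_f(x,Y)>\alpha)$, so that $\E b(X)\le\delta$. Put $a=5\Lambda^2\alpha$.

\medskip\noindent\emph{The corrected function.}
Given $(x,y)$, look for a set $S$ of $2K/3$ indices on which the values $f(\omega^k(x,y))$ are within $a$ of a single element of $\calT$. If there is none, set $D(x,y)=0$. Otherwise take the first such $S$ in a fixed order, interpolate these values in $\calT$ at the first $2d+1$ indices of $S$, and let $D(x,y)$ be the value of the interpolant at $\theta=0$. The function $D$ is Borel. Moreover,
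\begin{equation}
\label{eq:decoder}
|D(x,y)-q(0)|\le3\Lambda a
\end{equation}
for every $q\in\calT$ that is within $a$ of the values at $2K/3$ or more indices. Indeed, in this case $S$ exists, with some witness $q_S\in\calT$. The two index sets share at least $K/3\ge2d+1$ elements, so $|q-q_S|\le2\Lambda a$ everywhere. The interpolant differs from $q_S$ by at most $\Lambda a$.

Let $g(x)$ be the smallest median of $D(x,Y)$. Define $\tilde f=f$ on $\{b<1/2\}$ and $\tilde f=g$ elsewhere. Markov's inequality gives $\gamma\{\tilde f\ne f\}\le2\delta$. If $(x,y)$ passes, then \eqref{eq:decoder} and $\omega^0(x,y)=x$ give $|D(x,y)-f(x)|\le4\Lambda a$. An interval of probability more than $1/2$ contains every median, and so
\begin{equation}
\label{eq:fg}
|\tilde f-g|\le4\Lambda a\quad\text{everywhere.}
\end{equation}

\medskip\noindent\emph{A grid of tuples.}
Let $(X',Y')$ be an independent copy of $(X,Y)$, write $\omega'^i=\omega^i(X',Y')$, and set
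\[
Z_{ij}=\omega^i\cos\theta_j+\omega'^i\sin\theta_j,\qquad i,j\in\mathbb Z_K .
\]
Column $i$, in which $j$ varies, is the tuple generated by $(\omega^i,\omega'^i)$. Row $j$, in which $i$ varies, is the tuple generated by $(X,Y)\cos\theta_j+(X',Y')\sin\theta_j$. Row $0$ is the original tuple. Given $(X,Y)$, column $i$ fails with probability $b_i=b(\omega^i)$. Let $u_j$ be the conditional probability that row $j$ fails. Write $\bar b$ and $\bar u$ for the averages over $\mathbb Z_K$, and call $(X,Y)$ \emph{regular} if $\bar b\le1/13$ and $\bar u\le1/13$.

We bound the probability that $(X,Y)$ is not regular. Two conditionally independent copies of the pair generating row $j$ have correlation $\cos^2\theta_j$. Thus \eqref{eq:sse}, applied in $\R^{2n}$, gives $\E u_j^2\le\delta^{1+2c}$ for far $j$. If $\bar u>1/13$, then
\[
\frac1K\sum_{j\text{ far}}u_j>\frac1{13}-\frac1{30}>\frac1{25}.
\]
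By Jensen's and Markov's inequalities, this has probability at most $625\,\delta^{1+2c}$. Similarly, \eqref{eq:sse} gives $\E[b_ib_l]\le\delta^{1+2c}$ when $i-l$ is far. If $\bar b>1/13$, then
\[
\frac1{K^2}\sum_{i-l\text{ far}}b_ib_l\ \ge\ \bar b^2-\frac{\bar b}{30}\ >\ \frac1{325},
\]
which has probability at most $325\,\delta^{1+2c}$. In total, $(X,Y)$ is regular except with probability $950\,\delta^{1+2c}\le\delta^{1+c}$.

\medskip\noindent\emph{Regular tuples have small corrected residual.}
Fix a regular $(X,Y)$. Let $E$ be the event, over $(X',Y')$, that at least $2K/3$ rows and at least $2K/3$ columns pass. Markov's inequality gives $\PP(E^c\mid X,Y)\le3\bar u+3\bar b<1/2$.

Consider an outcome in $E$. Let $J$ be the set of passing rows, with witnesses $r_j\in\calT$, and let $I$ be the set of passing columns, with witnesses $s_i\in\calT$. Choose $J_0\subset J$ of size $2d+1$, let $(L_j)_{j\in J_0}$ be its Lagrange basis, and define
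\[
Q(\theta,\varphi)=\sum_{j\in J_0}r_j(\theta)L_j(\varphi).
\]
This function belongs to $\calT$ in each variable.

For $i\in I$, the difference $Q(\theta_i,\cdot)-s_i$ is bounded by $2\alpha$ on $J_0$, hence by $2\Lambda\alpha$ everywhere. So $|f(Z_{ij})-Q(\theta_i,\theta_j)|\le3\Lambda\alpha$ for $i\in I$ and all $j$. For $j\in J$, it follows that $Q(\cdot,\theta_j)-r_j$ is bounded by $4\Lambda\alpha$ on $I$, hence by $4\Lambda^2\alpha$ everywhere. Therefore
\begin{equation}
\label{eq:grid}
|f(Z_{ij})-Q(\theta_i,\theta_j)|\le a\qquad\text{whenever }i\in I\text{ or }j\in J .
\end{equation}

We use \eqref{eq:grid} twice. Taking $j=0$ shows that $Q(\cdot,0)$ is within $a$ of the values $f(\omega^i)$ at $2K/3$ or more indices. These values do not depend on $(X',Y')$. Fix one outcome in $E$, and let $q_*\in\calT$ be its function $Q(\cdot,0)$. By interpolation, every outcome in $E$ satisfies $|Q(\cdot,0)-q_*|\le2\Lambda a$.

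Next, take any column $k$, whether or not it passes. By \eqref{eq:grid}, $Q(\theta_k,\cdot)$ is within $a$ of its values at all $j\in J$. Hence \eqref{eq:decoder} gives
\[
|D(\omega^k,\omega'^k)-q_*(\theta_k)|\le5\Lambda a\qquad\text{on }E .
\]
Given $(X,Y)$, the vector $\omega'^k$ has law $\gamma$ and $E$ has probability more than $1/2$. Thus $|g(\omega^k)-q_*(\theta_k)|\le5\Lambda a$ for every $k$. With \eqref{eq:fg}, we obtain $\Delta_{\tilde f}\le9\Lambda a=45\Lambda^3\alpha\le\Lambda^4\alpha$.
\end{proof}

\begin{lemma}[Stability in mean square]
\label{lem:L2}
If $\E\Delta_f^2<\infty$, then $f\in L_2(\gamma)$, and some $P\in\calP_d$ satisfies
\[
\|f-P\|_{L_2}^2\le2^{d+1}\,\E\Delta_f^2 .
\]
\end{lemma}

\begin{proof}
Choose a set $S$ of $2d+1$ far indices. By interpolation,
\[
|f(X)|\le\Delta_f+\Lambda\Big(\Delta_f+\max_{k\in S}|f(\omega^k)|\Big).
\]
Let $u(t)=\gamma\{|f|>t\}$. If $|f(X)|>3\Lambda t$, then either $\Delta_f>t$, or both $|f(X)|$ and $|f(\omega^k)|$ exceed $t$ for some $k\in S$. Hence \eqref{eq:sse} yields
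\[
u(3\Lambda t)\le\PP(\Delta_f>t)+(2d+1)\,u(t)^{1+2c}.
\]
Since $f$ is finite, there is $t_0$ with $(2d+1)u(t)^{2c}\le(3\Lambda)^{-2}/2$ for $t\ge t_0$. The finite integrals $H(T)=\int_0^Tt\,u(t)\,\mathrm dt$ then satisfy
\[
H(T)\le(3\Lambda)^2\int_0^Tt\,u(3\Lambda t)\,\mathrm dt
\le\frac{(3\Lambda)^2}2\big\{\E\Delta_f^2+(2d+1)t_0^2\big\}+\frac{H(T)}2 .
\]
So $H$ is bounded and $f\in L_2(\gamma)$.

Define $\hat f_j=K^{-1}\sum_ke^{-\mathrm ij\theta_k}f(\omega^k)$ and $\mathcal J=\{d+1,\dots,K-d-1\}\subset\mathbb Z_K$. Elements of $\calT$ have no frequencies in $\mathcal J$, so Parseval's identity gives $\sum_{j\in\mathcal J}|\hat f_j|^2\le\Delta_f^2$. Let $(W_m)$ be the simple random walk on $\mathbb Z_K$ started at $0$. Then $\cos^m\theta_k=\E e^{\mathrm iW_m\theta_k}$, and \eqref{eq:mehler} gives
\[
\E\Delta_f^2\ \ge\ \sum_{j\in\mathcal J}\E|\hat f_j|^2=\sum_{m\ge0}\|f^{(m)}\|_{L_2}^2\,\PP(W_m\in\mathcal J).
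\]
From a position in $[0,K/2]$, taking $d+1$ steps to the right leads into $\mathcal J$. From a position in $[-K/2,0]$, the same holds for steps to the left. Conditioning on $W_{m-d-1}$ shows that $\PP(W_m\in\mathcal J)\ge2^{-d-1}$ for all $m>d$. Take $P=\sum_{m\le d}f^{(m)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Let $A=\Lambda^4$ and $\eta_j=\delta^{(1+c)^j}$, so that $\eta_{j+1}\le\eta_j/2$. Starting from $f_0=f$, Lemma~\ref{lem:round} produces functions $f_j$ with
\[
\PP(\Delta_{f_j}>A^j\alpha)\le\eta_j,\qquad\gamma\{f_{j+1}\ne f_j\}\le2\eta_j .
\]
By the Borel--Cantelli lemma, $f_j(x)$ is eventually constant for almost every $x$. Let $f_\infty(x)$ be this constant, and set $f_\infty(x)=0$ at the other points. Then $\gamma\{f_\infty\ne f_j\}\le4\eta_j$. Because every $\omega^k$ has law $\gamma$,
\[
\PP(\Delta_{f_\infty}>A^j\alpha)\le\eta_j+4K\eta_j\le5K\eta_j\qquad\text{for all }j\ge0 .
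\]
If $\alpha=0$, it follows that $\Delta_{f_\infty}=0$ almost surely. If $\alpha>0$, then
\[
\E\Delta_{f_\infty}^2\le\alpha^2\Big(1+5KA^2\sum_{j\ge0}A^{2j}\eta_j\Big).
\]
Put $\ell=\log(1+c)$ and $M=1+2\log A=O(d)$. Since $\delta\le1/e$,
\[
A^{2j}\eta_j\le e^{-j}\exp(Mj-e^{\ell j})\le e^{-j}(M/\ell)^{M/\ell}.
\]
In both cases, $2^{d+1}\E\Delta_{f_\infty}^2\le(2d)^{2C_0d}\alpha^2$ for an absolute constant $C_0$. Apply Lemma~\ref{lem:L2} to $f_\infty$, and set $h=f_\infty-P$ and $s=f-f_\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tester}}
\label{prf:tester}

\begin{proof}
Step~2 uses at most $K\lceil6/\delta_0\rceil$ queries, and Step~3 uses at most $(2d+3)m$.

\medskip\noindent\emph{Completeness.}
Suppose that \eqref{eq:yes} holds for $P$. The expression $P^{\mathrm h}(z)=z_0^dP(Rz'/z_0)$ defines a homogeneous polynomial of degree $d$, and $|F(z)-P^{\mathrm h}(z)|\le\alpha|z_0|^d$ when $z_0\ne0$. Almost surely, all points at which $F$ is evaluated have $z_0\neq0$. Thus Step~2 does not reject. In Step~3, the polynomial $q(t)=P^{\mathrm h}(Z+tv)$ has $q_d=P^{\mathrm h}(v)=P(p)$, so it satisfies \eqref{eq:check}.

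\medskip\noindent\emph{Soundness.}
Put
\[
r=\sqrt{2\log(2/\delta_0)},\qquad B=200\,r^dB_d,\qquad \beta=\big\{1+(8e)^d(3^d+B)\big\}\alpha .
\]
Then $\beta\le(2d)^{Cd}\alpha$ for an absolute constant $C$, so it suffices to prove rejection under \eqref{eq:no} with this $\beta$.

Let $r_*=\inf\{t\ge0:\calD\{\|p\|_2>t\}\le\ep/2\}$. Then $\calD\{\|p\|_2\ge r_*\}\ge\ep/2$. Except with probability $(1-\ep/2)^m\le e^{-4}$, some sample in Step~1 has norm at least $r_*$, and then $\calD\{\|p\|_2>R\}\le\ep/2$. Fix such an $R$, and hence $F$.

If a single tuple in Step~2 causes rejection with probability more than $\delta_0/2$, then the tester accepts with probability at most $e^{-3}$. Assume the contrary. Since $\max_k|\omega_0^k|^2\le X_0^2+Y_0^2$,
\[
\PP(\Delta_F>r^d\alpha)\le\delta_0/2+e^{-r^2/2}=\delta_0 .
\]
By Theorem~\ref{thm:stability} and Chebyshev's inequality, there is $Q\in\calP_d$ on $\R^{n+1}$ such that the set $N=\{|F-Q|>B\alpha\}$ satisfies
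\[
\gamma(N)\le4\delta_0+200^{-2}\le10^{-4}.
\]
Let $Q_d$ be the homogeneous part of $Q$ of degree $d$, and define $P(p)=Q_d(1,p/R)$. Then $P\in\calP_d$. By \eqref{eq:no}, the points $p$ with $\|p\|_2\le R$ and $|f(p)-P(p)|>\beta$ have $\calD$-mass more than $\ep/2$.

Fix such a point $p$. The likelihood ratio of $Z+t_kv$ with respect to $\gamma$ has second moment $\exp(t_k^2\|v\|_2^2)\le e^2$. The Cauchy--Schwarz inequality gives $\PP(Z+t_kv\in N)\le e/100$. Consequently, with probability at least
\[
1-2e/100-\PP(|Z_0|>2)\ge0.89,
\]
we have $|Z_0|\le2$, and at least $d+1$ of the $2d+2$ points lie outside $N$.

Suppose that this event occurs and that some $q$ satisfies \eqref{eq:check}. The polynomial $t\mapsto q(t)-Q(Z+tv)$ has degree at most $d$, and its coefficient of $t^d$ is $q_d-P(p)$. It is bounded by $(3^d+B)\alpha$ at $d+1$ nodes $\tau_0<\dots<\tau_d$, whose spacings are at least $1/(2d+2)$. That coefficient is the divided difference at these nodes, and
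\[
\sum_{i=0}^d\prod_{j\ne i}\frac1{|\tau_i-\tau_j|}\le\sum_{i=0}^d\frac{(2d+2)^d}{i!\,(d-i)!}=\frac{(4d+4)^d}{d!}\le(8e)^d .
\]
It follows that $|f(p)-P(p)|\le\beta$, a contradiction. Each round of Step~3 therefore rejects with probability at least $0.44\,\ep$, and all $m$ rounds accept with probability at most $e^{-3}$. The overall acceptance probability is at most $e^{-4}+e^{-3}<1/3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
\label{prf:lower}

Say that a point $e\in\R^n$ is \emph{separated} from a finite set $S$ if some $u\in\calP_d$ equals $1$ at $e$ and vanishes on $S\setminus\{e\}$.

\begin{lemma}[Few points can be verified]
\label{lem:separate}
Let $e_1,\dots,e_m$ be affinely independent, and let $S\subset\R^n$ be finite. Then all but at most $2|S|/d$ of the points $e_j$ are separated from $S$.
\end{lemma}

\begin{proof}
Let $I_1$ be a maximal affinely independent subset of $S$, let $I_2$ be such a subset of $S\setminus I_1$, and so on. The sizes $|I_i|$ are nonincreasing. With $s=\lfloor(d-1)/2\rfloor$, we get $|I_{s+1}|\le|S|/(s+1)\le2|S|/d$. The affine hull $V$ of $I_{s+1}$ contains $S\setminus(I_1\cup\dots\cup I_s)$, and it contains at most $|I_{s+1}|$ of the $e_j$.

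Let $e\notin V$. For each $i\le s$, the set $I_i\setminus\{e\}$ is covered by two affine subspaces that avoid $e$. If its affine hull avoids $e$, one subspace suffices. Otherwise $e$ is a unique affine combination of its points; choose a point $x$ with nonzero coefficient, and use $\{x\}$ together with the affine hull of the remaining points.

Including $V$, we have covered $S\setminus\{e\}$ by at most $2s+1\le d$ affine subspaces that avoid $e$. For each of them, take an affine function that vanishes on it and equals $1$ at $e$. Their product is the required polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $m=\min\{n,\lfloor1/(4\ep)\rfloor\}$, let $e_1,\dots,e_m$ be coordinate vectors, and let $\calD$ be the equal mixture of $\gamma$ and the uniform law on these vectors. Write $\nu(x)$ for the vector of all monomials of degree at most $d$, and let $\xi$ be a standard normal coefficient vector. For $j\le m$ and $\eta\ge0$, define
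\[
f_{j,\eta}(x)=\langle\xi,\nu(x)\rangle+\eta\,\ind{x=e_j}.
\]
For $\eta=0$, this is a polynomial. For $\eta>0$, it differs from that polynomial on a set of $\calD$-mass $1/(2m)>\ep$, and from any other polynomial on a set of mass at least $1/2$. Let $\PP_{j,\eta}$ be the law of the tester's transcript, and write $\PP_0$ when $\eta=0$. Correctness requires
\begin{equation}
\label{eq:correct}
\PP_0(\text{accept})\ge2/3,\qquad\PP_{j,\eta}(\text{accept})\le1/3\quad\text{for }\eta>0 .
\end{equation}

Suppose that the tester makes $q$ queries $x_1,\dots,x_q$, padding if necessary, and receives answers $a_1,\dots,a_q$. We include its internal randomness and its samples at the start of the transcript; their law does not depend on $f$. Decompose
\[
\nu(x_i)=\sum_{l<i}\lambda_{il}\,\nu(x_l)+\nu_i^\perp,
\]
where $\nu_i^\perp$ is orthogonal to the earlier vectors and the coefficients have minimal norm. Put
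\[
\sigma_i=\|\nu_i^\perp\|_2,\qquad
\zeta_i=a_i-\sum_{l<i}\lambda_{il}a_l,\qquad
\kappa_i=\ind{x_i=e_j}-\sum_{l<i}\lambda_{il}\ind{x_l=e_j}.
\]
Under $\PP_{j,\eta}$, we have $\zeta_i=\langle\xi,\nu_i^\perp\rangle+\eta\kappa_i$. The past reveals only the projection of $\xi$ on the span of the earlier vectors. Given the past, $\zeta_i$ is therefore normal with mean $\eta\kappa_i$ and variance $\sigma_i^2$.

Define
\[
w_i=\exp\Big(\frac{\eta\kappa_i\zeta_i}{\sigma_i^2}-\frac{\eta^2\kappa_i^2}{2\sigma_i^2}\Big)\ \text{ if }\sigma_i>0,
\qquad w_i=\ind{\kappa_i=0}\ \text{ if }\sigma_i=0 .
\]
The conditional law of $a_i$ under $\PP_{j,\eta}$ is at least $w_i$ times its conditional law under $\PP_0$. Hence
\[
\PP_{j,\eta}(\text{accept})\ge\E_0\Big[\ind{\text{accept}}\prod_{i=1}^qw_i\Big].
\]

Let $G_j$ be the event that $e_j$ is separated from $\{x_1,\dots,x_q\}$. On $G_j$, the values $\ind{x_l=e_j}$ are the values of a polynomial in $\calP_d$. They obey every linear relation among the $\nu(x_l)$, so $\sigma_i=0$ implies $\kappa_i=0$. Thus $\prod_iw_i\to1$ on $G_j$ as $\eta\downarrow0$. Fatou's lemma and \eqref{eq:correct} give
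\[
1/3\ \ge\ \PP_0(\{\text{accept}\}\cap G_j)\ \ge\ 2/3-\PP_0(G_j^c).
\]
Summing over $j$ and applying Lemma~\ref{lem:separate}, we find $m/3\le2q/d$, that is, $q\ge dm/6$.
\end{proof}

\subsection{Technical lemma}

\begin{lemma}[Interpolation at a subset of the angles]
\label{lem:interp}
Let $S\subset\mathbb Z_K$ have $2d+1$ elements. There are $L_i\in\calT$, $i\in S$, such that $L_i(\theta_j)=\ind{i=j}$ for $j\in S$, every $q\in\calT$ equals $\sum_{i\in S}q(\theta_i)L_i$, and
\[
\sup_\theta\sum_{i\in S}|L_i(\theta)|\le10^{5d}.
\]
\end{lemma}

\begin{proof}
Represent the indices by $0,\dots,K-1$, and set
\[
L_i(\theta)=\prod_{j\in S\setminus\{i\}}\frac{\sin\{(\theta-\theta_j)/2\}}{\sin\{(\theta_i-\theta_j)/2\}} .
\]
A product of $2d$ half-angle sines belongs to $\calT$. The $L_i$ have the stated values at the nodes, and they form a basis because $\dim\calT=2d+1$.

If $i$ and $j$ are at cyclic distance $t$, the corresponding denominator has absolute value $\sin(\pi t/K)\ge2t/K$. Each distance from $i$ occurs at most twice, so the product of the $2d$ distances is at least $(d!)^2\ge(d/e)^{2d}$. With $K=120d$, this gives $|L_i|\le(60e)^{2d}$. Finally, $(2d+1)(60e)^{2d}\le\{3(60e)^2\}^d\le10^{5d}$.
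\end{proof}

\end{document}
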